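\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,cite}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{The tree 3-spanner problem is NP-complete,\\
even in $\frac12$-hyperbolic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spanning tree $T$ of a graph $G$ is a tree $t$-spanner if
$d_T(a,b)\le t\cdot d_G(a,b)$ for all vertices $a,b$. Cai and Corneil proved in
1995 that the existence of a tree $t$-spanner can be decided in linear time for
$t\le 2$ and is NP-complete for every $t\ge 4$. They left the case $t=3$ open.
This paper proves that the tree 3-spanner problem is NP-complete. It shows that
the problem remains NP-complete in $\frac12$-hyperbolic graphs of radius~2.
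Neither restriction can be strengthened: every graph of smaller hyperbolicity or
of smaller radius has a tree 3-spanner. The same holds for the problem of
deciding whether some spanning tree preserves all distances up to an additive
error of~2. In contrast, a spanning tree that best preserves all eccentricities
is known to be computable in polynomial time.
\end{abstract}

\section{Introduction}
Let $T$ be a spanning tree of a connected unweighted graph $G=(V,E)$. It is a
\emph{tree $t$-spanner} of $G$ if $d_T(a,b)\le t\cdot d_G(a,b)$ for all
$a,b\in V$, and an \emph{additive tree $r$-spanner} if $d_T(a,b)\le d_G(a,b)+r$
for all $a,b\in V$. It is \emph{eccentricity $r$-approximating} if
$e_T(v)\le e_G(v)+r$ for all $v\in V$, where $e_G(v)$ is the largest distance
from $v$ to a vertex of $G$. An additive tree $r$-spanner is both a tree
$(r+1)$-spanner and an eccentricity $r$-approximating tree. All three notions
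measure how much is lost when a network is replaced by one of its spanning
trees, as is done in routing and in distributed protocols.

One expects to lose little if the metric of $G$ is already close to a tree
metric, that is, if its Gromov hyperbolicity $\delta$ is small. For
eccentricities, Dragan and Guarnera~\cite{DG} confirm this expectation: they
construct an eccentricity $(4\delta+1)$-approximating spanning tree in
$O(\delta|E|)$ time. Eccentricity approximating trees~\cite{Prisner} are,
however, a relaxation of tree spanners. The underlying question is when a
spanning tree that closely reproduces \emph{all} distances can be found
efficiently, and whether small hyperbolicity helps to find it.

The \emph{tree $t$-spanner problem} asks whether a given graph has a tree
$t$-spanner. Cai and Corneil~\cite{CC} solved it in linear time for $t\le2$ and
proved it NP-complete for every fixed $t\ge4$. The case $t=3$ has been open
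since their work; it is recorded as such in~\cite{DA} and, in January 2026,
in~\cite{Atalig}. This paper settles that case and determines the exact value of
the hyperbolicity at which it becomes hard.

\subsection{Our contribution}
In Section~\ref{sec:general}, we prove that the tree 3-spanner problem is
NP-complete (Theorem~\ref{th:main}). This completes the classification of Cai
and Corneil. The reduction is from 3-SAT and uses nine vertices per clause and
one common vertex~$x$. Each clause contributes a triangle that must lie in a
single branch of the tree rooted at $x$, while no neighbor of $x$ is adjacent to
the whole triangle. Some vertex of the triangle therefore has depth at least~3.
It pulls one literal of the clause to depth at least~2, and two complementary
literals cannot both be pulled.

In Section~\ref{sec:half}, we refine the construction so that the graph is
$\frac12$-hyperbolic, has radius~2, and has $O(|V|)$ edges
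(Theorem~\ref{th:half}). The value $\frac12$ is the smallest positive
hyperbolicity that a graph can have. In both reductions, a satisfiable formula
gives a graph with an additive tree 2-spanner, and an unsatisfiable one gives a
graph with no tree 3-spanner. Hence, the additive problem is NP-complete as
well. Under the Exponential Time Hypothesis (ETH), neither problem can be solved
in $2^{o(|V|+|E|)}$ time.

In Section~\ref{sec:sharp}, we show that these results are sharp in the
hyperbolicity and in the radius. We also observe that the problem is easy for
shortest-path trees, the kind of tree used for eccentricities in~\cite{DG}.

\subsection{Related Works}
The closest earlier results are the hardness results for $t\ge4$. They hold in
general graphs~\cite{CC} and also in chordal graphs~\cite{BDLL}, which are
1-hyperbolic~\cite{BKM}. For $t=3$, the known results are algorithms for special
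cases. Fekete and Kremer~\cite{FK} solved the problem in planar graphs. For every
fixed $t$, it is solvable in linear time in apex-minor-free graphs~\cite{DFG} and
in graphs of bounded degree~\cite{FGL}. Papoutsakis~\cite{Pap} gave a polynomial
time algorithm deciding whether a graph has a tree 3-spanner of diameter at
most~5. The trees in our reductions have diameter at most~6.

The smallest $t$ for which a graph has a tree $t$-spanner can be approximated
within a factor $O(\log |V|)$~\cite{EP,DK}. Additive tree spanners are studied
in~\cite{KLMPW,BR}. For eccentricities much more is possible. Chordal graphs
have eccentricity 2-approximating spanning trees~\cite{Prisner,DKA}, and
Ducoffe~\cite{Ducoffe} computes an eccentricity $r$-approximating spanning tree
with minimum $r$ in $O(|V||E|)$ time in any graph.

We borrow three standard ideas. Joining complementary occurrences of literals by
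edges is, up to complementation, Karp's reduction to the clique
problem~\cite{Karp}. Limiting the occurrences of a variable by a cycle of
implications is due to Tovey~\cite{Tovey}. Our test for the hyperbolicity of a
single gadget (Lemma~\ref{lem:chordal}) is essentially a special case of a
theorem of Brinkmann, Koolen and Moulton~\cite{BKM}.

\section{Preliminaries}\label{sec:prelim}
We consider only finite, simple, connected and unweighted graphs. We write $d$
for $d_G$. The words \emph{adjacent} and \emph{neighbor} always refer to $G$,
while \emph{parent} and \emph{child} refer to a rooted spanning tree. The set
$N[v]$ consists of $v$ and its neighbors, and
$I(a,b)=\{v: d(a,v)+d(v,b)=d(a,b)\}$. The \emph{radius} of $G$ is the smallest
eccentricity of a vertex. By summing along a shortest path, $T$ is a tree
$t$-spanner if and only if $d_T(a,b)\le t$ for every edge $ab$ of $G$.

A graph is \emph{$\delta$-hyperbolic} if, for all vertices $v_1,v_2,v_3,v_4$,
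with $d_{ij}=d(v_i,v_j)$,
\[
d_{13}+d_{24}\le\max\{d_{12}+d_{34},\ d_{14}+d_{23}\}+2\delta .
\]
The least such $\delta$, the \emph{hyperbolicity}, is a multiple of $\frac12$.
Call a quadruple $(v_1,v_2,v_3,v_4)$ \emph{bad} if
\begin{equation}\label{eq:bad}
d_{13}+d_{24}\ge\max\{d_{12}+d_{34},\ d_{14}+d_{23}\}+2 .
\end{equation}
Thus, $G$ is $\frac12$-hyperbolic exactly when it has no bad quadruple. By the
triangle inequality, the vertices of a bad quadruple are distinct. The pairs
$v_1v_3$ and $v_2v_4$ are its \emph{diagonals}, and the other four pairs are its
\emph{sides}. A cyclic shift of a bad quadruple is bad.

Let $T$ be a spanning tree rooted at a vertex $x$. The \emph{depth} of a vertex
$v$ is $d_T(x,v)$, and $v$ is \emph{deep} if its depth is at least~2. In
particular, all vertices outside $N[x]$ are deep. A \emph{branch} is a connected
component of $T-x$. Its \emph{head} is its unique vertex of depth~1. The next
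lemma drives both reductions.

\begin{lemma}\label{lem:branch}
Let $T$ be a tree 3-spanner of $G$ rooted at $x$.
\begin{enumerate}[noitemsep]
\item[$(i)$] Any two adjacent deep vertices lie in the same branch.
\item[$(ii)$] Let $v$ be a deep vertex that is not adjacent to the head $h$ of
its branch. Then every neighbor of $v$ other than $x$ is a deep vertex of that
branch.
\item[$(iii)$] If the vertex $v$ in $(ii)$ is adjacent to $x$, then the parent
of $v$ is a child of $h$.
\end{enumerate}
\end{lemma}
\begin{proof}
The distance in $T$ between vertices of different branches is the sum of their
depths. For adjacent vertices this sum is at most~3, which gives $(i)$. In
$(ii)$, $v$ is not a child of $h$, so its depth is at least~3. Hence, $v$ has no
neighbor in another branch. Its neighbors in its own branch differ from $h$, so
they are deep. In $(iii)$, the edge $vx$ also bounds the depth of $v$ from above
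by~3.
\end{proof}

The trees that we construct satisfy the stronger additive bound for the
following reason.

\begin{lemma}\label{lem:additive}
Let $T$ be a tree 3-spanner of $G$ rooted at $x$ in which all depths are at
most~3. If no vertex of depth~3 is adjacent to $x$ or to the head of its branch,
then $T$ is an additive tree 2-spanner.
\end{lemma}
\begin{proof}
Let $a\ne b$. If $d_T(a,b)\le3$, there is nothing to prove. If $d_T(a,b)=4$, then
$a$ and $b$ are not adjacent, so $d(a,b)\ge2$. Suppose $d_T(a,b)\in\{5,6\}$. Then
$a$ and $b$ are deep vertices of different branches, and one of them, say $a$,
has depth~3. By Lemma~\ref{lem:branch}$(ii)$, $N[a]$ consists of deep vertices of
the branch of $a$. By Lemma~\ref{lem:branch}$(i)$, none of them is adjacent to
$b$. Hence, $d(a,b)\ge3$. If $d_T(a,b)=6$, then likewise $N[b]$ consists of deep
vertices of the branch of $b$. The sets $N[a]$ and $N[b]$ are then disjoint and
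no edge joins them, so $d(a,b)\ge4$.
\end{proof}

A graph is \emph{chordal} if it has no induced cycle of length at least~4.
Adding a vertex whose neighbors form a clique preserves chordality. We need the
following known fact, called the $\alpha_1$-metric property.

\begin{proposition}[\cite{Chepoi}; see also \cite{DKA}]\label{prop:alpha}
Let $ab$ be an edge of a chordal graph. If $a\in I(a',b)$ and $b\in I(a,b')$,
then $d(a',b')\ge d(a',a)+d(b,b')$.
\end{proposition}

\begin{lemma}\label{lem:chordal}
In a chordal graph of diameter at most~3, both diagonals of any bad quadruple
have length~3 and all four sides have length~2.
\end{lemma}
\begin{proof}
Suppose that a side has length~1, say $d_{12}=1$. Then $d_{13}\le d_{23}+1$ and
$d_{24}\le d_{14}+1$. By~\eqref{eq:bad}, both are equalities, so
$v_2\in I(v_1,v_3)$ and $v_1\in I(v_4,v_2)$. Proposition~\ref{prop:alpha} gives
$d_{34}\ge d_{14}+d_{23}=d_{13}+d_{24}-2$. Therefore,
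$d_{12}+d_{34}\ge d_{13}+d_{24}-1$, contradicting~\eqref{eq:bad}. So all sides
have length at least~2, and the right side of~\eqref{eq:bad} is at least~6. The
left side is at most~6, and the claim follows.
\end{proof}

Finally, let $\Phi$ be a formula in conjunctive normal form. A \emph{consistent
choice} for $\Phi$ picks one literal in every clause so that no two picked
literals are complementary. Such a choice exists if and only if $\Phi$ is
satisfiable. By 3-SAT we mean the NP-complete satisfiability problem for
formulas in which every clause has three literals on three distinct variables.

\section{NP-completeness of the tree 3-spanner problem}\label{sec:general}
Given an instance $\Phi$ of 3-SAT, we build a graph $G_1(\Phi)$. It has a vertex
$x$ and, for every clause, a separate \emph{gadget} with nine vertices
$p_i,c_i,z_i$, $i\in\{1,2,3\}$. The vertex $z_i$ represents the $i$th literal of
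the clause and is called a \emph{literal vertex}. The edges are as follows.
\begin{itemize}[noitemsep]
\item In each gadget, $p_ip_j$, $c_ic_j$ and $p_ic_j$ are edges for all $i\ne j$.
These six vertices induce an octahedron in which $p_i$ is opposite to $c_i$.
\item In each gadget, $z_ip_i$, $z_ic_i$, $xp_i$ and $xz_i$ are edges for all
$i$.
\item Any two literal vertices that represent complementary literals are joined
by a \emph{conflict edge}.
\end{itemize}
The conflict edges are the only edges between different gadgets.

\begin{lemma}\label{lem:yes1}
If $\Phi$ is satisfiable, then $G_1(\Phi)$ has an additive tree 2-spanner of
diameter at most~6.
\end{lemma}
\begin{proof}
Fix a consistent choice. In a gadget whose $i$th literal is picked, assign
parents as follows, where $j$ ranges over the two indices other than $i$:
\[
\begin{array}{l|c|c}
\text{vertices} & \text{parent} & \text{depth}\\ \hline
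p_i,\ z_j & x & 1\\
z_i,\ p_j,\ c_j & p_i & 2\\
c_i & z_i & 3
\end{array}
\]
This defines a spanning tree $T$ rooted at $x$. The branch with head $p_i$,
together with $x$, is a subtree whose only non-leaf vertices are $p_i$ and $z_i$.
Any two of its vertices are at distance at most~3 in $T$.

Every edge of $G_1(\Phi)$ whose ends do not lie in one such subtree is incident
with an unpicked literal vertex $z_j$. For conflict edges, this is because the
choice is consistent. The vertex $z_j$ has depth~1. Its neighbors are $x$, $p_j$,
$c_j$ and some literal vertices, and all of them have depth at most~2. Hence, $T$
is a tree 3-spanner. As $c_i$ is adjacent to neither $x$ nor $p_i$,
Lemma~\ref{lem:additive} applies.
\end{proof}

\begin{lemma}\label{lem:no1}
If $G_1(\Phi)$ has a tree 3-spanner, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Root the tree 3-spanner at $x$ and consider one gadget. The vertices
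$c_1,c_2,c_3$ are deep and pairwise adjacent. By Lemma~\ref{lem:branch}$(i)$,
they lie in one branch $B$. Let $h$ be its head.

We claim that $h$ belongs to this gadget. Suppose not. Then no $c_i$ and no $p_i$
is adjacent to $h$. Each $p_i$ is a neighbor of some $c_j$, so it is a deep
vertex of $B$ by Lemma~\ref{lem:branch}$(ii)$. By
Lemma~\ref{lem:branch}$(iii)$, the parent of $p_i$ is a child of $h$. Apart from
$x$, the only neighbor of $p_i$ that can be adjacent to $h$ is $z_i$. Thus,
$hz_1$, $hz_2$ and $hz_3$ are all conflict edges. This is impossible because the
clause has three distinct variables, and the claim is proved.

Since $h$ is adjacent to $x$, it is one of the vertices $p_i$ or $z_j$ of the
gadget. So there is an index $i$ such that $c_i$ is not adjacent to $h$: take $i$
if $h=p_i$, and any $i\ne j$ if $h=z_j$. By Lemma~\ref{lem:branch}$(ii)$, $z_i$
is a deep vertex of $B$. Pick the $i$th literal of the clause.

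Do this for every clause. By the claim, different clauses yield different heads.
The picked literal vertices are therefore deep vertices of pairwise different
branches. By Lemma~\ref{lem:branch}$(i)$, no conflict edge joins two of them.
Hence, the choice is consistent.
\end{proof}

\begin{theorem}\label{th:main}
It is NP-complete to decide whether a graph has a tree 3-spanner. It is also
NP-complete to decide whether a graph has an additive tree 2-spanner.
\end{theorem}
\begin{proof}
Both problems are in NP, and $G_1(\Phi)$ is constructible in polynomial time.
Every additive tree 2-spanner is a tree 3-spanner. So, by Lemmas~\ref{lem:yes1}
and~\ref{lem:no1}, each of the two properties holds for $G_1(\Phi)$ if and only
if $\Phi$ is satisfiable.
\end{proof}

Together with the results of~\cite{CC} for $t\le2$ and $t\ge4$, this gives the
full classification.

\begin{corollary}
For a fixed positive integer $t$, the tree $t$-spanner problem is solvable in
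linear time if $t\le2$ and is NP-complete if $t\ge3$.
\end{corollary}

\section{Tree 3-spanners in $\frac12$-hyperbolic graphs}\label{sec:half}
The graph $G_1(\Phi)$ contains induced 4-cycles, so its hyperbolicity is at
least~1. In this section, we replace the octahedron by a chordal gadget that
pulls a literal vertex in two steps. We then prove that the resulting graph has
no bad quadruple.

\subsection{The construction and its tree 3-spanners}
Call a formula \emph{sparse} if
\begin{enumerate}[noitemsep]
\item[(F1)] every clause has two or three literals, on distinct variables;
\item[(F2)] every variable occurs at most three times;
\item[(F3)] any two clauses share at most one variable.
\end{enumerate}

\begin{lemma}\label{lem:sparse}
An instance of 3-SAT with $M$ clauses can be transformed in polynomial time into
an equisatisfiable sparse formula with $O(M)$ clauses.
\end{lemma}
\begin{proof}
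For a variable $w$ with $k\ge1$ occurrences, take $k'=\max\{k,3\}$ new variables
$w_1,\dots,w_{k'}$. Use $w_j$ in the $j$th occurrence of $w$, and add the clauses
$(\neg w_j\vee w_{j+1})$ for all $j$ modulo $k'$. These clauses hold exactly when
all copies of $w$ have the same value, so satisfiability is preserved.
Properties (F1) and (F2) are clear. Two original clauses now share no variable.
An original clause contains at most one copy of $w$, so it shares at most one
variable with any added clause. Two added clauses share at most one variable
because $k'\ge3$.
\end{proof}

For a sparse formula $\Phi$, we build a graph $G_2(\Phi)$. It has a vertex $x$
and a separate gadget for every clause. The gadget of a clause with
$k\in\{2,3\}$ literals has a vertex $u$ and vertices $p_i,q_i,r_i,s_i,z_i$ for
$i\in\{1,\dots,k\}$. As before, $z_i$ is the literal vertex of the $i$th literal.
The edges are as follows.
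\begin{itemize}[noitemsep]
\item In each gadget, $K=\{p_1,\dots,p_k,q_1,\dots,q_k\}$ is a clique, and each
of $x,u,z_1,\dots,z_k$ is adjacent to all vertices of $K$.
\item The neighbors of $r_i$ are $u$, $q_i$, and all $p_j$ with $j\ne i$.
\item The neighbors of $s_i$ are $q_i$ and $z_i$.
\item Every literal vertex is adjacent to $x$, and any two literal vertices that
represent complementary literals are joined by a conflict edge.
\end{itemize}
Again, only conflict edges join different gadgets. Also, every edge between two
literal vertices is a conflict edge, so its ends lie in different gadgets and
represent the same variable. The vertices $p_i,q_i,z_i$ are at distance~1 from
$x$, and the vertices $u,r_i,s_i$ are at distance~2.

\begin{lemma}\label{lem:yes2}
If $\Phi$ is satisfiable, then $G_2(\Phi)$ has an additive tree 2-spanner of
diameter at most~6.
\end{lemma}
\begin{proof}
Fix a consistent choice. In a gadget whose $i$th literal is picked, assign
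parents as follows, where $j$ ranges over the indices other than $i$:
\[
\begin{array}{l|c|c}
\text{vertices} & \text{parent} & \text{depth}\\ \hline
p_i,\ q_j,\ z_j & x & 1\\
u,\ q_i,\ z_i,\ p_j,\ r_j & p_i & 2\\
s_j & q_j & 2\\
r_i,\ s_i & q_i & 3
\end{array}
\]
The branch with head $p_i$, together with $x$, is a subtree whose only non-leaf
vertices are $p_i$ and $q_i$. Its diameter is~3. Every edge of $G_2(\Phi)$ whose
ends do not lie in one such subtree is incident with a vertex $q_j$ or $z_j$ of
an unpicked index $j$. That vertex has depth~1 and has no neighbor of depth~3.
Hence, the tree is a tree 3-spanner. Neither $r_i$ nor $s_i$ is adjacent to $x$
or to $p_i$, so Lemma~\ref{lem:additive} applies.
\end{proof}

\begin{lemma}\label{lem:no2}
If $G_2(\Phi)$ has a tree 3-spanner, then $\Phi$ is satisfiable.
\end{lemma}
\begin{proof}
Root the tree 3-spanner at $x$ and consider one gadget. The vertices
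$u,r_1,\dots,r_k$ are deep and induce a connected subgraph. By
Lemma~\ref{lem:branch}$(i)$, they lie in one branch $B$. Let $h$ be its head.

Call an index $i$ \emph{active} if $r_i$ is not adjacent to $h$ and $h\ne z_i$.
For an active $i$, both $q_i$ and $z_i$ are deep vertices of $B$. Indeed, $q_i$
is one by Lemma~\ref{lem:branch}$(ii)$ applied to $r_i$. Its neighbor $s_i$ is
deep, so $s_i\in B$ by Lemma~\ref{lem:branch}$(i)$. As $h\notin\{q_i,z_i\}$, the
vertex $s_i$ is not adjacent to $h$. Lemma~\ref{lem:branch}$(ii)$ applied to
$s_i$ now shows that $z_i$ is a deep vertex of $B$.

We claim that $h$ belongs to this gadget. Suppose not. Then all indices are
active. The vertex $q_1$ is adjacent to $x$ and not to $h$, so its parent is a
child of $h$ by Lemma~\ref{lem:branch}$(iii)$. This parent lies in the gadget and
has a neighbor in another gadget. Hence, it is some $z_i$, and $h$ is a literal
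vertex with the same variable as $z_i$. Take $j\ne i$. By (F1), $z_j$ has a
different variable, so it is not adjacent to $h$. By
Lemma~\ref{lem:branch}$(iii)$, the parent $w$ of $z_j$ is a child of $h$. The
neighbors $z_j$ and $h$ of $w$ lie in different gadgets and $w\ne x$, so $w$ is a
literal vertex. Then $z_jw$ and $wh$ are conflict edges, and $z_j$ has the same
variable as $h$. This contradiction proves the claim.

If $h=p_i$, then $i$ is active. If $h\in\{q_j,z_j\}$, then any $i\ne j$ is
active. Pick a literal with an active index in every clause. By the claim, the
picked literal vertices are deep vertices of pairwise different branches. By
Lemma~\ref{lem:branch}$(i)$, the choice is consistent.
\end{proof}

\subsection{Hyperbolicity of the construction}
We first exclude bad quadruples in and around a single gadget.

\begin{lemma}\label{lem:local}
Let $W$ consist of one gadget, the vertex $x$, and at most one further vertex
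$y$, which is joined to the gadget by a conflict edge. Then $W$ contains no bad
quadruple of $G_2(\Phi)$.
\end{lemma}
\begin{proof}
Let $H$ be the subgraph induced by $W$. If $y$ is present, then by (F1) it has
only one neighbor in the gadget, say $z_1$. The graph $H$ is chordal. Indeed,
start with the clique $K\cup\{x\}$ and add, in this order, $u$, the vertices
$z_i$, the vertices $r_i$, the vertices $s_i$, and $y$. Each new vertex is
attached to a clique.

Every vertex of $H$ has a neighbor in the clique $K\cup\{x\}$. Hence, $H$ has
diameter at most~3. For the same reason, the vertices of this clique and the
vertices $z_i$ have eccentricity at most~2 in $H$. Comparing the neighborhoods of
the remaining vertices $u,r_i,s_i,y$, we find that the pairs at distance~3 in $H$
are exactly
\begin{enumerate}[noitemsep]
\item[(a)] the pairs $\{s_i,s_j\}$ and $\{s_i,r_j\}$ with $i\ne j$;
\item[(b)] the pairs $\{y,w\}$ with $w\in\{u,r_1,\dots,r_k,s_2,\dots,s_k\}$.
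\end{enumerate}
Each of these pairs contains a vertex with no neighbor outside $W$, so it is also
at distance~3 in $G_2(\Phi)$. Thus, distances in $H$ and in $G_2(\Phi)$ agree.

By Lemma~\ref{lem:chordal}, the diagonals of a bad quadruple are two disjoint
pairs from this list, and no side is in the list. If both diagonals have
type~(a), then they contain distinct vertices $s_i$ and $s_j$, which form a side
of type~(a). Otherwise, one diagonal contains $y$ and the other has type~(a). The
latter contains a vertex other than $s_1$, which forms a side of type~(b) with
$y$. Both cases are contradictory.
\end{proof}

To compare different gadgets, we use twice the Gromov product at $x$, namely
\[
g(a,b)=d(x,a)+d(x,b)-d(a,b)\ \ge 0 .
\]
With $g_{ij}=g(v_i,v_j)$, condition~\eqref{eq:bad} is equivalent to
\begin{equation}\label{eq:badg}
\min\{g_{12}+g_{34},\ g_{14}+g_{23}\}\ \ge\ g_{13}+g_{24}+2 .
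\end{equation}
Note that $g(x,a)=0$ for all $a$. Call each set $\{z_i,s_i\}$ a \emph{port}. Its
\emph{variable} is that of $z_i$. Two ports are \emph{linked} if a conflict edge
joins their literal vertices. Linked ports have the same variable. So, by (F1),
a port is linked to at most one port of any given gadget.

\begin{lemma}\label{lem:ports}
Let $a$ and $b$ be vertices of $G_2(\Phi)$.
\begin{enumerate}[noitemsep]
\item[$(i)$] If $a$ and $b$ lie in different gadgets, then $g(a,b)=1$ when they
lie in linked ports, and $g(a,b)=0$ otherwise.
\item[$(ii)$] If $a$ and $b$ lie in different ports of one gadget, then
$g(a,b)\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)$ A path from $a$ to $b$ through $x$ has length at least $d(x,a)+d(x,b)$. Any
other path uses a conflict edge $zz'$, and its length is at least
\[
d(a,z)+1+d(z',b)\ \ge\ (d(x,a)-1)+1+(d(x,b)-1).
\]
Hence, $g(a,b)\le1$. Equality holds if and only if $d(a,z)=d(x,a)-1$ and
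$d(b,z')=d(x,b)-1$ for some conflict edge $zz'$. The first condition says that
$a=z$, or that $a$ is a neighbor of $z$ at distance~2 from $x$. That is, $a$ lies
in the port of $z$. Likewise, the second says that $b$ lies in the port of $z'$.

$(ii)$ For $i\ne j$, we have $d(z_i,z_j)=d(z_i,s_j)=2$ and $d(s_i,s_j)=3$. The
corresponding values of $g$ are $0$, $1$ and $1$.
\end{proof}

\begin{lemma}\label{lem:hyp}
The graph $G_2(\Phi)$ is $\frac12$-hyperbolic.
\end{lemma}
\begin{proof}
Suppose that $(v_1,v_2,v_3,v_4)$ is a bad quadruple.

\smallskip\noindent
\emph{Case 1: some gadget contains at least three of its vertices.}
By Lemma~\ref{lem:local}, the fourth vertex $v$ lies in another gadget. If $v$
lies in a port linked to a port of the first gadget, replace $v$ by the literal
vertex of its own port. Otherwise, replace $v$ by $x$. By
Lemma~\ref{lem:ports}$(i)$, no value $g_{ij}$ with $i\ne j$ changes. The new
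quadruple satisfies~\eqref{eq:badg}, contradicting Lemma~\ref{lem:local}.

\smallskip\noindent
\emph{Case 2: some gadget contains exactly two of its vertices, and they form a
diagonal.}
Let them be $v_1$ and $v_3$. Then $g\le1$ on all four sides.
By~\eqref{eq:badg}, $g=1$ on all sides and $g_{13}=0$. So $v_2$ lies in a port
that is linked to a port containing $v_1$ and to a port containing $v_3$. The
latter two ports belong to one gadget and must coincide. Hence,
$\{v_1,v_3\}=\{z_i,s_i\}$ for some $i$ and $g_{13}=2$, a contradiction.

\smallskip\noindent
\emph{Case 3: no diagonal lies in one gadget.}
Then no two consecutive sides can each lie in a gadget. After a cyclic shift, we
may assume that neither $v_1v_4$ nor $v_2v_3$ lies in one gadget. So
$g_{14},g_{23}\le1$, and~\eqref{eq:badg} gives
\[
g_{14}=g_{23}=1,\qquad g_{13}=g_{24}=0 .
\]
Thus, each $v_i$ lies in a port $P_i$, where $P_1$ is linked to $P_4$, $P_2$ is
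linked to $P_3$, and $P_1$ is not linked to $P_3$. It follows that $P_1\ne P_2$
and $P_3\ne P_4$. Each other pair of these ports lies in two different gadgets,
so all four ports are distinct. By Lemma~\ref{lem:ports}, $g_{12},g_{34}\le1$,
and~\eqref{eq:badg} gives $g_{12}=g_{34}=1$.

The ports $P_1,P_4$ have a common variable, and so do $P_2,P_3$. By (F2), these
two variables are different. Hence, $P_1$ and $P_2$ are not linked. As
$g_{12}=1$, they belong to one gadget. In the same way, $P_3$ and $P_4$ belong to
one gadget. The clauses of these two distinct gadgets share two variables,
contradicting (F3).
\end{proof}

We can now collect the results of this section.

\begin{theorem}\label{th:half}
Given a $\frac12$-hyperbolic graph $G=(V,E)$ of radius~2 with $O(|V|)$ edges, it
is NP-hard to distinguish the following two cases:
\begin{enumerate}[noitemsep]
\item[$(i)$] $G$ has an additive tree 2-spanner of diameter at most~6;
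\item[$(ii)$] $G$ has no tree 3-spanner.
\end{enumerate}
Under ETH, they cannot be distinguished in $2^{o(|V|+|E|)}$ time.
\end{theorem}
\begin{proof}
Start with an instance of 3-SAT with $M$ clauses, apply Lemma~\ref{lem:sparse},
and build $G_2(\Phi)$. Gadgets have bounded size, and by (F2) each literal vertex
meets at most two conflict edges. So the graph has $\Theta(M)$ vertices and
edges. The vertex $x$ has eccentricity~2 and $d(s_1,s_2)=3$, so the radius is~2.
NP-hardness follows from Lemmas~\ref{lem:yes2}, \ref{lem:no2} and~\ref{lem:hyp}.
Under ETH, 3-SAT cannot be solved in $2^{o(M)}$ time~\cite{IPZ}, which gives the
last assertion.
\end{proof}

\section{Sharpness of the restrictions}\label{sec:sharp}
A graph of radius~1 has a spanning star, which is a tree 2-spanner. In a graph of
radius~2, a breadth-first-search tree rooted at a central vertex is a tree
4-spanner. Theorem~\ref{th:half} shows that it is NP-hard to decide whether the
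stretch~4 guaranteed by this construction can be lowered. The threshold for the
hyperbolicity is also exact.

\begin{corollary}\label{cor:delta}
Every 0-hyperbolic graph has a tree 3-spanner. For every fixed
$\delta\ge\frac12$, the tree 3-spanner problem is NP-complete in
$\delta$-hyperbolic graphs.
\end{corollary}
\begin{proof}
Every block of a 0-hyperbolic graph is a clique (see, e.g.,~\cite{DG}). Taking a
spanning star in each block gives a tree 2-spanner. The second statement follows
from Theorem~\ref{th:half}.
\end{proof}

The eccentricity approximating trees of~\cite{DG} are \emph{shortest-path trees}:
they preserve all distances from their root. The trees of
Lemmas~\ref{lem:yes1} and~\ref{lem:yes2} increase each distance from $x$ by at
most~1. The following simple observation shows that this one unit of slack is
necessary for hardness.

\begin{proposition}\label{prop:bfs}
Given a graph $G$ and a vertex $x$, one can decide in polynomial time whether
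some shortest-path tree rooted at $x$ is a tree 3-spanner.
\end{proposition}
\begin{proof}
Let $L_k$ be the set of vertices at distance $k$ from $x$. For $k\ge1$, call two
vertices of $L_k$ \emph{related} if they are adjacent or have a common neighbor
in $L_{k+1}$. Let $T$ be a shortest-path tree rooted at $x$.

The ends of an edge inside $L_k$ are at even distance in $T$. This distance is at
most~3 if and only if they have the same parent. Now let $a\in L_{k+1}$, and let
$b\in L_k$ be a neighbor of $a$. Then $d_T(a,b)\le3$ if and only if $b$ has the
same parent as the parent of $a$. Edges at $x$ all belong to $T$. Hence, $T$ is a
tree 3-spanner exactly when related vertices have the same parent. Such a tree
exists if and only if, for every $k\ge1$, each class of the equivalence relation
generated by relatedness on $L_k$ has a common neighbor in $L_{k-1}$. This
condition can be checked in polynomial time.
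\end{proof}

\section*{Appendix}
\textbf{List of notations}

\medskip\noindent
\begin{tabular}{cp{0.75\textwidth}}
$d(a,b)$, $d_T(a,b)$ & distance in the graph and in the spanning tree $T$\\
$e_G(v)$ & eccentricity of $v$ in $G$\\
$N[v]$ & the vertex $v$ together with its neighbors\\
$I(a,b)$ & vertices that lie on shortest paths from $a$ to $b$\\
$x$ & common vertex of a construction, used as the root\\
$g(a,b)$ & $d(x,a)+d(x,b)-d(a,b)$\\
$d_{ij}$, $g_{ij}$ & $d(v_i,v_j)$ and $g(v_i,v_j)$ for a quadruple
$(v_1,v_2,v_3,v_4)$\\
$G_1(\Phi)$, $G_2(\Phi)$ & graphs built from $\Phi$ in
Sections~\ref{sec:general} and~\ref{sec:half}\\
$z_i$ & vertex representing the $i$th literal of a clause
\end{tabular}

\end{document}
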